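# Length-reducing rewriting systems for non-plain groups: a disproof of the Madlener–Otto conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madlener and Otto conjectured in 1987 that every group presented by a finite convergent length-reducing rewriting system is a free product of finite groups and a free group. We disprove this. The group $\mathrm{PGL}_2(\mathbb Z)$ has such a system, with four letters and left-hand sides of length at most three. We also determine these groups up to free factors. For a finitely generated group $G$, some free product $G*F_n$ has such a system if and only if $G$ is virtually free and has no subgroup $\mathbb Z\times\mathbb Z/p$. The systems are obtained from group actions on digraphs.

## 1. Introduction

A *rewriting system* $(\Sigma,R)$ is a set $R$ of rules $\ell\to r$ with $\ell,r\in\Sigma^*$. It is *length-reducing* if $|\ell|>|r|$ for every rule, and *convergent* if it is terminating and confluent. Let $\mathcal L$ be the class of groups presented, as monoids, by finite convergent length-reducing systems. We write $\varepsilon$ for the empty word and $F_n$ for the free group of rank $n$.

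A group is *plain* if it is a free product of finitely many finite groups and finitely many copies of $\mathbb Z$. Every plain group lies in $\mathcal L$.

**Conjecture (Madlener–Otto [14]).** Every group in $\mathcal L$ is plain.

### Previous results

Two necessary conditions are known for a group $P\in\mathcal L$.

* **(N1)** $P$ is virtually free (Diekert [3], with the Muller–Schupp theorem).
* **(N2)** The centralizer of every element of infinite order in $P$ is infinite cyclic (Madlener–Otto [15, Corollary 2.4]).

The conjecture has been proved under each of the following extra hypotheses.

* All left-hand sides have length at most two (Avenhaus–Madlener–Otto [1]).
* All right-hand sides have length at most one. This was Gilman's conjecture, proved by Eisenberg–Piggott [4].
* The alphabet is closed under inverses and all left-hand sides have length at most three (Elder–Piggott [5]). Inverse closure is a hypothesis of their theorem, although their abstract omits it.

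The conjecture was still listed as open in 2026 [10, Open Problem 41]. In October 2026, Carvalho [2] exhibited a Cayley graph of the non-plain group $S_3*_{C_2}C_4$ in which all elements but one have unique geodesic words. He asked whether this group lies in $\mathcal L$.

### New results

**Theorem 1.** Let $A$ be a finite sharply 2-transitive permutation group of degree at least three, with point stabilizer $C$. Let $B$ be any finite group properly containing $C$. Then $A*_CB$ is freely indecomposable and not plain. It has a finite convergent length-reducing system with $|B|$ letters in which every rule satisfies $|\ell|\le 3$ and $|r|\le 2$.

For example, let $B=\{1,t,u,tu\}$ be the Klein four-group. Then $\mathrm{PGL}_2(\mathbb Z)\cong S_3*_{C_2}B$ is presented by the four letters $[x]$, $x\in B$, and the convergent system of 33 rules

$$[x][1][y]\to[xy],\qquad [x][t][y]\to[xt][ty],\qquad [1][1]\to\varepsilon\qquad(x,y\in B).$$

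So the conjecture is false. The length bounds in [1] and [4] cannot be raised, and inverse closure cannot be dropped from [5]. Taking $A=S_3$ and $B=C_4$ answers Carvalho's question affirmatively.

The next theorem replaces the conjecture, up to free factors.

**Theorem 2.** For a finitely generated group $G$, the following are equivalent.

* (a) $G$ is virtually free and has no subgroup $\mathbb Z\times\mathbb Z/p$ with $p$ prime.
* (b) $G*F_n\in\mathcal L$ for all sufficiently large $n$.
* (c) $G$ embeds in a group in $\mathcal L$.

Thus (N1) and (N2) account for every restriction on the finitely generated subgroups of groups in $\mathcal L$.

Given weights $w:\Sigma\to\mathbb Z_{>0}$, call a system *weight-reducing* if every rule lowers the total weight.

**Theorem 3.** If a group $G$ has a finite convergent weight-reducing system, then $G*F_n\in\mathcal L$ for $n=\sum_{a\in\Sigma}(w(a)-1)$.

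### Method

Our construction resembles the approach of Khrypchenko and Klock [11] to globalizing partial actions, which builds on Khrypchenko–Novikov [12]. They take equivalence classes as letters. They rewrite adjacent letters only when these have representatives in a common translate of the original object. Local confluence then shows that this object embeds in the quotient.

Our letters are orbits of edges in a digraph, and a factor is rewritten only when it lifts to a path.

The free factor comes from identifying the objects of a groupoid. This device is classical [8], and Gray and Linton [7] use a form of it for convergent systems with no length condition. Our digraphs are modelled on iterated line digraphs [6].

## 2. Globalization

Let $G$ be a group. A *weighted $G$-digraph* $\Gamma=(V,E,w)$ consists of:

* a nonempty directed graph, with loops and multiple edges allowed;
* a left action of $G$ that is free on $V$ and has finitely many orbits on $V$ and on $E$;
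* a $G$-invariant weight $w:E\to\mathbb Z_{>0}$.

Paths are directed and may be empty. A *geodesic* is a path of least weight among those with the same initial and terminal vertices. An *obstruction* is a non-geodesic path all of whose proper subpaths are geodesic. A path is geodesic if and only if it contains no obstruction.

Call $\Gamma$ *admissible* if it satisfies both of the following.

* **(A1)** For all $u,v\in V$ there is exactly one geodesic from $u$ to $v$.
* **(A2)** The obstructions have bounded weight.

**Proposition 4.** If $\Gamma$ is admissible, has all weights equal to $1$, and has $n$ vertex orbits, then $G*F_{n-1}\in\mathcal L$.

*Proof.* Let $\Sigma$ be the set of edge orbits. The *label* $[p]\in\Sigma^*$ of a path $p$ is the sequence of orbits of its edges. Labels have two properties.

1. Two paths with the same nonempty label are translates of each other. Indeed, suppose their edges satisfy $e_i'=g_ie_i$. Then $g_i$ and $g_{i+1}$ agree on a vertex, so they are equal.
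2. A nonempty word is a label if each of its two-letter factors is a label. To see this, build the path one edge at a time, translating each new edge so that it starts where the previous one ends.

Write $\bar p$ for the geodesic with the same endpoints as $p$, and put

$$R=\{[p]\to[\bar p]\ :\ p\text{ is an obstruction}\}.$$

This system is length-reducing. It is finite by (A2) and property 1.

*Confluence.* By property 1, any rewriting step applied to a label $[p]$ yields the label of a path with the same endpoints as $p$. Also, $[p]$ is irreducible exactly when $p$ is geodesic. Hence

$$\text{every maximal sequence of reductions from }[p]\text{ ends at }[\bar p].\tag{1}$$

Consider two occurrences of left-hand sides in an arbitrary word. If they are disjoint, the two reductions commute. If they share a letter, their union is a label by property 2, so the two reductions have a common descendant by (1). The system is therefore locally confluent, and it is convergent by Newman's lemma.

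*The presented monoid.* Let $M$ be the monoid presented by $(\Sigma,R)$. For $u,v\in V$, let $m(u,v)\in M$ be the class of the label of any path from $u$ to $v$. This is well defined by (1), and

$$m(u,u)=1,\qquad m(u,v)\,m(v,x)=m(u,x),\qquad m(gu,gv)=m(u,v).\tag{2}$$

In particular, every letter is invertible, so $M$ is a group.

Choose representatives $v_1,\dots,v_n$ of the vertex orbits. Let $P=G*F(z_2,\dots,z_n)$ and put $z_1=1$. Define the $G$-equivariant injection

$$\iota:V\to P,\qquad \iota(gv_i)=gz_i.$$

For an edge $e$ from $u$ to $v$, set $\varphi([e])=\iota(u)^{-1}\iota(v)$. This depends only on the orbit of $e$. Along a path these products telescope, so $\varphi$ respects the rules and defines a homomorphism $M\to P$.

By (2), the map $g\mapsto m(v_1,gv_1)$ is a homomorphism $G\to M$. Extend it to $\psi:P\to M$ by $\psi(z_i)=m(v_1,v_i)$. Then $\varphi\psi$ fixes each element of $G$ and each $z_i$. Moreover, (2) gives $\psi(\iota(v))=m(v_1,v)$ for every $v\in V$. So, for an edge $e$ from $u$ to $v$,

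$$\psi\varphi([e])=m(v_1,u)^{-1}m(v_1,v)=m(u,v)=[e].$$

Thus $M\cong P$. ∎

In the language of [11], the group $M$ acts partially on $V$ by $u\cdot m(u,v)=v$. The map $\iota$ identifies this partial action with a restriction of the right regular action, which is therefore a globalization of it.

Weights can be removed by subdividing edges. It matters here that the edges are directed.

**Lemma 5.** Let $\Gamma$ be admissible. Replace each edge $e$ by a directed path of $w(e)$ edges of weight $1$. The resulting $G$-digraph $\Gamma'$ is admissible.

*Proof.* The group $G$ acts freely on $E$, hence freely on the new vertices. There are still finitely many orbits.

For a vertex $x$ of $\Gamma'$, let $\alpha_x$ be the forced path from $x$ to the next vertex $x^+\in V$. Let $\beta_x$ be the forced path to $x$ from the preceding vertex $x^-\in V$. If $x\in V$, both paths are empty and $x^\pm=x$.

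The paths from $x$ to $y$ that meet $V$ are exactly the paths $\alpha_xq\beta_y$, where $q$ is a subdivided path of $\Gamma$ from $x^+$ to $y^-$. Exactly one of them is shortest.

A path from $x$ to $y$ that misses $V$ can exist only if $x$ and $y$ lie inside the same subdivided edge. It is then unique and is a proper initial segment of $\alpha_x$, so it is shorter than all the others. This proves (A1).

Let $p$ be an obstruction of $\Gamma'$ from $x$ to $y$. It meets $V$, so $p=\alpha_xq\beta_y$. There are two cases.

* If $q$ is not geodesic, then $p=q$, and $q$ is an obstruction of $\Gamma$.
* If $q$ is geodesic, then the geodesic from $x$ to $y$ must miss $V$. So $x$ and $y$ lie inside one edge $e$, and $q$ is the geodesic from the terminal vertex of $e$ to its initial vertex. There are finitely many orbits of such paths $q$.

In both cases the length of $p$ is bounded, which proves (A2). ∎

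Combining Proposition 4 with Lemma 5 gives the following.

**Corollary 6.** If $\Gamma$ is an admissible weighted $G$-digraph, then $G*F_n\in\mathcal L$ for

$$n=|G\backslash V|-1+\sum_{e\in G\backslash E}(w(e)-1).$$

**Proof of Theorem 3.** Take the Cayley digraph with vertex set $G$ and an edge of weight $w(a)$ from $g$ to $ga$ for each $a\in\Sigma$. Each element of $G$ is represented by one irreducible word. Every other word representing it reduces to that word, and so is strictly heavier. This gives (A1).

The word read along an obstruction is reducible, while all its proper factors are irreducible. It is therefore a left-hand side, which gives (A2). Now apply Corollary 6. ∎

## 3. The classification up to free factors

In Theorem 2, the implication (b)⇒(c) is trivial. The implication (c)⇒(a) follows from (N1) and (N2), since subgroups of virtually free groups are virtually free.

It remains to prove (a)⇒(b). The class $\mathcal L$ is closed under free product with $\mathbb Z$: add letters $z,\bar z$ and the rules $z\bar z\to\varepsilon$ and $\bar zz\to\varepsilon$. So it suffices to find one suitable $n$. Finite groups are plain, so we may assume that $G$ is infinite. By Corollary 6, we need only construct an admissible weighted $G$-digraph.

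By Karrass–Pietrowski–Solitar [9], a finitely generated virtually free group is the fundamental group of a finite graph of finite groups. Thus $G$ acts on a locally finite tree $T$ with finite stabilizers and finitely many orbits of vertices and edges. Since $G$ is infinite, so is $T$.

A *walk* of length $m$ in $T$ is a sequence $(x_0,\dots,x_m)$ of consecutively adjacent vertices. It *backtracks at $j$* if $x_{j-1}=x_{j+1}$. It is *reduced* if it never backtracks.

**Lemma 7.** For some $k\ge1$, the group $G$ acts freely on the reduced walks of length $k$.

*Proof.* Consider pairs $(e,c)$ in which $e$ is an oriented edge of $T$ and $c\ne1$ fixes $e$. The action $g(e,c)=(ge,gcg^{-1})$ has finitely many orbits on these pairs. Choose $k$ larger than the number of orbits.

Suppose that $c\neq1$ fixes a reduced walk with oriented edges $e_1,\dots,e_k$. Then $g(e_i,c)=(e_j,c)$ for some $g\in G$ and some $i<j$. In particular, $g$ commutes with $c$.

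The element $g$ maps the half-tree into which $e_i$ points onto the half-tree into which $e_j$ points. The second is a proper subset of the first, so $g$ has infinite order. The element $c$ has finite order, so some power of $c$ has prime order $p$. This power and $g$ generate $\mathbb Z\times\mathbb Z/p$, contrary to (a). ∎

Fix such a $k$, and call a reduced walk of length $k$ an *arc*.

For arcs $\sigma$ and $\tau$, a *route* from $\sigma$ to $\tau$ of *weight* $m\ge0$ is a walk $\omega=(x_0,\dots,x_{m+k})$ with

$$(x_0,\dots,x_k)=\sigma,\qquad (x_m,\dots,x_{m+k})=\tau.$$

The two end arcs may overlap, and the walk may backtrack. A route from $\sigma$ to $\tau$ and a route from $\tau$ to $\rho$ compose by overlapping their copies of $\tau$. Weights add under composition.

A *stop* of $\omega$ is an index $i\in\{0,\dots,m\}$ such that $(x_i,\dots,x_{i+k})$ is an arc. For stops $i\le i'$, we have the *subroute*

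$$\omega[i,i']=(x_i,\dots,x_{i'+k}).$$

A route is *optimal* if it has least weight among routes with the same end arcs. Subroutes of optimal routes are optimal, since a lighter subroute could otherwise be substituted.

If $m\ge k$, call $(x_k,\dots,x_m)$ the *middle* of $\omega$. Then

$$\text{a route whose middle backtracks is not optimal.}\tag{3}$$

Indeed, if $x_{j-1}=x_{j+1}$ with $k<j<m$, then deleting $x_j$ and $x_{j+1}$ preserves both end arcs and lowers the weight.

**Lemma 8.** For any arcs $\sigma,\tau$, there is exactly one optimal route from $\sigma$ to $\tau$. Moreover, a route of weight $m>2k$ with reduced middle is optimal.

*Proof.* Routes exist: follow $\sigma$, walk to the first vertex of $\tau$, and follow $\tau$. Let $m_0$ be the least weight of a route.

If $m_0\le k$, the two end arcs cover every position of an optimal route, so they determine it. If $m_0>k$, then by (3) the middle is the unique reduced walk from the last vertex of $\sigma$ to the first vertex of $\tau$. This proves the first claim.

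For the second claim, those two vertices are at distance $m-k>k$ in $T$. In a route of weight $m'$ with the same end arcs, they occupy positions $k$ and $m'$. Hence $|m'-k|\ge m-k>k$. Since $m'\geq0$, this forces $m'\ge m$. ∎

Define a weighted digraph $\Gamma$ as follows. Its vertices are the arcs. Its edges are the optimal routes of weight $m>0$ whose only stops are $0$ and $m$. Such an edge runs from its initial arc to its terminal arc and has weight $m$.

**Lemma 9.** $\Gamma$ is an admissible weighted $G$-digraph.

*Proof.* The group $G$ acts on $\Gamma$ preserving weights, and it acts freely on the vertices by Lemma 7.

By (3), an optimal route of weight $m\ge2k$ has a reduced middle of length at least $k$. So $k$ is a stop, and the route is not an edge. Therefore

$$\text{every edge of }\Gamma\text{ has weight less than }2k.\tag{4}$$

There are finitely many $G$-orbits of walks of each length in $T$. Hence $\Gamma$ has finitely many orbits of vertices and edges.

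*Proof of (A1).* Composing the edges of a path in $\Gamma$ gives a route of the same weight. Every block of $k+1$ consecutive positions in this route lies within one of the composed edges. So the stops of the route are exactly the positions of the vertices of the path, and the route determines the path.

Conversely, cutting an optimal route at all its stops expresses it as a path in $\Gamma$. It follows that a path is geodesic exactly when its route is optimal. Lemma 8 now gives (A1).

*Proof of (A2).* Let $\omega=(x_0,\dots,x_{m+k})$ be the route of an obstruction. We show that $m<5k$, and may assume $m>2k$. Since $\omega$ is not optimal, Lemma 8 shows that it backtracks at some $j$ with $k<j<m$.

Let $i$ be the largest stop with $i+k<j$, and let $i'$ be the smallest stop with $i'>j$. The middle of $\omega[i,i']$ backtracks, so by (3) the corresponding subpath is not geodesic. The minimality of an obstruction forces $i=0$ and $i'=m$.

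By (4), consecutive stops differ by less than $2k$. The stop after $i=0$ is at least $j-k$, so $j<3k$. The stop before $i'=m$ is at most $j$, so $m<j+2k<5k$. ∎

Lemma 9 and Corollary 6 complete the proof of Theorem 2. ∎

## 4. Counterexamples with no free factor

Proposition 4 introduces no free factor when there is only one vertex orbit. Theorem 1 comes from such a digraph. The group $G=A*_CB$ acts on a tree of complete graphs with vertex set $G/B$, and it acts regularly on the vertices of the line digraph. We write out the resulting system and verify it directly, so this section does not depend on that description or on the preceding sections.

Let $A$ act sharply 2-transitively on a set of $q\ge3$ points. This means that it acts regularly on ordered pairs of distinct points. Let $C$ be the stabilizer of a point $a$, so that $|A|=q(q-1)$ and $|C|=q-1$.

Choose a point $a'\ne a$, and let $s\in A$ be the element interchanging $a$ and $a'$. Since $s^2$ fixes two points, $s^2=1$.

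The map $(c,d)\mapsto csd$ is a bijection $C\times C\to A\setminus C$. Indeed, $csd$ sends $a$ to $ca'\neq a$. This point determines $c$, and then the product determines $d$. Both sets have $(q-1)^2$ elements.

If $c\in C\setminus\{1\}$, then $c$ moves $a'$, so $scs\notin C$. Hence there are unique $\lambda(c),\mu(c)\in C$ with

$$scs=\lambda(c)\,s\,\mu(c).\tag{5}$$

Call a sequence $(b_1,\dots,b_n)$ in $B$, with $n\geq1$, *normal* if $b_i\notin C$ whenever $1<i<n$. Its *value* is $b_1sb_2s\cdots sb_n\in G$. For $S_3*_{C_2}C_4$, the following normal form appears in [2].

**Lemma 10.** Every element of $G$ is the value of exactly one normal sequence.

*Proof.* The group $G$ is generated by $B$ and $s$, so every element is the value of some sequence. If an interior term lies in $C$, then $s^2=1$ or (5) gives a shorter sequence with the same value. This proves existence.

The normal form theorem for amalgams [13, Theorem IV.2.6] says that a nonempty alternating product of elements of $A\setminus C$ and $B\setminus C$ is nontrivial. Absorbing any end terms that lie in $C$ into the adjacent $s$, we see that a normal sequence with at least two terms has value different from $1$. Since its last term can be changed arbitrarily,

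$$\text{a normal sequence with at least two terms has value outside }B.\tag{6}$$

Suppose that normal sequences $(b_1,\dots,b_n)$ and $(b'_1,\dots,b'_m)$ have the same value. If either has one term, they coincide by (6). Otherwise put $d=b_1^{-1}b_1'$. Then

$$b_n^{-1}s\cdots s\,b_2^{-1}\,(s\,d\,s)\,b'_2\,s\cdots s\,b'_m=1.$$

If $d\notin C$, this contradicts (6). If $d\in C\setminus\{1\}$, then by (5) the sequence

$$\bigl(b_n^{-1},\dots,b_2^{-1}\lambda(d),\ \mu(d)b'_2,\dots,b'_m\bigr)$$

has value $1$. It is normal and has $n+m-2\ge2$ terms, which again contradicts (6). So $b_1=b'_1$. Cancel $b_1s$ and use induction. ∎

**Proof of Theorem 1.** Let $\Sigma=\{[b]:b\in B\}$. For all $x,y\in B$ and $c\in C\setminus\{1\}$, take the rules

$$\begin{aligned}
&\text{(R1)} & [x][1][y]&\to[xy],\\
&\text{(R2)} & [x][c][y]&\to[x\lambda(c)]\,[\mu(c)y],\\
&\text{(R3)} & [1][1]&\to\varepsilon.
\end{aligned}$$

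This system is finite and length-reducing, with $|\ell|\le3$ and $|r|\le2$.

Define a monoid homomorphism $\varphi:\Sigma^*\to G$ by $\varphi([b])=sb$. By $s^2=1$ and (5), the two sides of each rule have the same image.

A nonempty word $[b_1]\cdots[b_n]$ is irreducible under (R1) and (R2) exactly when $(b_1,\dots,b_n)$ is normal. Its image under $\varphi$ is $s$ times the value of that sequence. By Lemma 10, $\varphi$ maps these words bijectively onto $G$, and the word sent to the identity is $[1][1]$.

No other such word contains the factor $[1][1]$, since it would then have $[1]$ as an interior letter. So the irreducible words of the full system are obtained from this set by replacing the single word $[1][1]$ with $\varepsilon$. They too map bijectively onto $G$.

Every word $v$ therefore has exactly one irreducible descendant, namely the irreducible word with image $\varphi(v)$. Hence the system is convergent, and two words are equivalent exactly when their images agree. So the system presents $G$.

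Finally, suppose that $G=H*K$. By the Kurosh subgroup theorem, each of the finite groups $A$ and $B$ lies in a conjugate of $H$ or of $K$. Distinct conjugates of the factors intersect trivially, whereas $A\cap B=C\ne1$. So $A$ and $B$ lie in the same conjugate, which must be all of $G$.

Thus $G$ is freely indecomposable. It is infinite, because $C$ is proper in both $A$ and $B$, and it has torsion. A freely indecomposable plain group is finite or infinite cyclic, so $G$ is not plain. ∎

**Example.** The group $\mathrm{PGL}_2(\mathbb Z)$ is the $(2,3,\infty)$ triangle reflection group

$$\langle s,t,u\mid s^2=t^2=u^2=(st)^3=(tu)^2=1\rangle,$$

where

$$s=\begin{pmatrix}-1&1\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad u=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$

Take $A=\langle s,t\rangle\cong S_3$, $B=\langle t,u\rangle$ and $C=\langle t\rangle$. Since $sts=tst$, we have $\lambda(t)=\mu(t)=t$. This gives the 33 rules displayed in the introduction. Up to sign, the four letters represent

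$$[1]=\begin{pmatrix}-1&1\\0&1\end{pmatrix},\quad [t]=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\quad [u]=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad [tu]=\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$

## 5. What remains open

We do not know whether every group satisfying condition (a) of Theorem 2 lies in $\mathcal L$ itself, that is, whether one can always take $n=0$.

The alphabets in Theorem 1 are not closed under inverses. The Madlener–Otto conjecture does not require this. Its restriction to inverse-closed alphabets is not settled here, and neither is Shapiro's related question [16] of whether every group with a locally finite geodetic undirected Cayley graph is plain.
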